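# Bagging is explicit regularization, and when it matches the lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian linear models in the proportional regime, we prove that a bagged convex M-estimator is asymptotically equal to a single convex M-estimator fitted to the full data. The new loss and penalty are obtained by Gaussian smoothing of the original proximal maps. We also determine the risk of bagged basis pursuit for $s$-sparse signals with $p=n^\gamma$ features. It attains the minimax rate when $ps$ is polynomially larger than $n^2$, and is polynomially worse than the lasso when $ps$ is polynomially smaller.

## 1. Introduction

Du, Patil and Kuchibhotla [1] showed that ridge regression averaged over subsamples has the risk of a single ridge fit with a larger penalty. They closed with two questions. Is there "a general story" relating subsampling to explicit regularization? Does optimally subsampled "lassoless" regression (basis pursuit) match the optimal lasso?

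**Best previous results.**

- Patil and Du [2] strengthened the equivalence to the estimators themselves, still for ridge.
- Koriyama et al. [3] computed the risk of bagged M-estimators for isotropic designs, i.i.d. signals, separable penalties and smooth losses. They left the anisotropic, non-separable case as a conjecture. Their comparison of lassoless ensembles with the lasso is numerical.
- Bellec et al. [4] analyzed generalized cross-validation (GCV) for ensembles with strongly convex penalties.
- Gaussian-averaged scalar denoisers appear in the resampling message-passing algorithms of Obuchi and Kabashima [5] and Takahashi [6]. These anticipate formula (3) below for separable penalties.
- A single basis pursuit fit has risk $(1+o(1))\sigma^2/\log(p/n)$ [7, 8]. The minimax risk over $s$-sparse vectors is $(2+o(1))\sigma^2s\log(p/s)/n$, and the tuned lasso attains it outside an event of vanishing probability [9].

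**What is new.** Theorem 1 answers the first question. It covers general convex losses and penalties, arbitrary covariance, interpolators and the bootstrap, with no smoothness or strong convexity. Its proof also gives the overlap formulas conjectured in [3], under our assumptions, and GCV consistency for ensembles of interpolators. Theorem 2 and Corollary 2 answer the second question for sparse regression with polynomially many features.

We assume Gaussian designs throughout, which the ridge results [1, 2] do not need.

## 2. Results

### 2.1 The general equivalence

Let $y_i=x_i^\top\beta+\varepsilon_i$ for $i\le n$, and write $\|b\|_\Sigma^2=b^\top\Sigma b$. For resampling weights $w$, let
$$\hat b(w)\in\arg\min_b\ \frac1n\sum_i w_i\,\ell(y_i-x_i^\top b)+g(b),\tag{1}$$
with $0\cdot\ell\equiv0$. Let $\bar b_M$ be the average over $M$ independent weight vectors, and $\bar b_\infty=E_w\hat b(w)$. "Convex" means closed, proper and convex, with the value $+\infty$ allowed.

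**(A1)** $p\le Cn$. The $x_i$ are i.i.d. $N(0,\Sigma)$ with $\Sigma$ invertible, and $\beta$ is deterministic. The $\varepsilon_i$ are i.i.d. and independent of the design. Their law is fixed and has finite, positive variance.

**(A2)** The loss $\ell$ is fixed and convex, with a unique minimizer $e_0$. The penalty $g=g_n$ is convex.

**(A3)** The weights are nonnegative, exchangeable and independent of the data. The pair $(w_1,w_2)$ converges in total variation to two independent copies of a variable $W$, and $c:=P(W>0)>0$.

Subsampling gives $W\sim\mathrm{Bernoulli}(c)$, and the bootstrap gives $W\sim\mathrm{Poisson}(1)$.

**(A4)** If $\operatorname{dom}\ell$ is a single point (interpolation), then $c<1$ and $\limsup cn/p<1$. In this case we also require $g$ to be $\|\cdot\|_\Sigma$-Lipschitz on each $\|\cdot\|_\Sigma$-ball of fixed radius about $\beta$, uniformly in $n$.

Put $f(h)=g(\beta+\Sigma^{-1/2}h)$. For $\kappa,\nu>0$ define
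$$A=(\nu I+\partial f)^{-1},\qquad \varphi_w(e)=\big(e-\operatorname{prox}_{\kappa w\ell}(e)\big)/\kappa .$$
Let $G\sim N(0,I_p/n)$, $Z\sim N(0,1)$, $W$ and $\varepsilon$ be independent.

**(A5)** There are $(q,r,\kappa,\nu)$, depending on $n$ but lying in a fixed compact subset of $(0,\infty)^4$, such that up to $o(1)$
$$\begin{aligned}q&=E\|A(\sqrt rG)\|^2,&\kappa&=\tfrac1nE\operatorname{div}A(\sqrt rG),\\ r&=E\varphi_W(\varepsilon+\sqrt qZ)^2,&\nu&=E\varphi_W'(\varepsilon+\sqrt qZ).\end{aligned}\tag{2}$$

These are the usual mean-field equations for a *single* fit. Assuming a nondegenerate solution is standard; see [3], and [10] for the lasso with correlated design.

For $(\tilde q,\tilde r)\in[0,q]\times[0,r]$, set
$$\tilde A(z)=EA\big(z+\sqrt{r-\tilde r}\,G\big),\qquad \tilde\varphi(e)=E\varphi_W\big(e+\sqrt{q-\tilde q}\,Z\big).\tag{3}$$
Choose any pair satisfying, up to $o(1)$,
$$\tilde q=E\|\tilde A(\sqrt{\tilde r}G)\|^2,\qquad \tilde r=E\tilde\varphi(\varepsilon+\sqrt{\tilde q}Z)^2.\tag{4}$$

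**Theorem 1.** *Assume (A1)–(A5). Then (4) has a solution, and there are convex functions $\tilde f,\tilde\ell$ with*
$$(\nu I+\partial\tilde f)^{-1}=\tilde A,\qquad \operatorname{prox}_{\kappa\tilde\ell}=\mathrm{id}-\kappa\tilde\varphi .$$
*Put $\tilde g(b)=\tilde f(\Sigma^{1/2}(b-\beta))$ and*
$$\tilde b\in\arg\min_b\ \frac1n\sum_{i=1}^n\tilde\ell(y_i-x_i^\top b)+\tilde g(b).$$
*This problem and (1) have minimizers with probability tending to one. For any measurable choice of minimizers and each fixed $M$,*
$$\|\bar b_M-\tilde b\|_\Sigma^2=\frac{q-\tilde q}{M}+o_P(1),\qquad\|\tilde b-\beta\|_\Sigma^2=\tilde q+o_P(1).$$
*If $\|\hat b(w)-\beta\|_\Sigma$ is uniformly integrable, then $\|\bar b_M-\tilde b\|_\Sigma\to0$ in probability for every $M=M_n\to\infty$, including $M=\infty$.*

In the original coordinates, with proximal maps taken in the norm $\|\cdot\|_\Sigma$,
$$\operatorname{prox}_{\tilde g/\nu}(x)=E\operatorname{prox}_{g/\nu}(x+\xi),\qquad \xi\sim N\Big(0,\frac{r-\tilde r}{n\nu^2}\Sigma^{-1}\Big).$$
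So $\tilde g$ depends on $\beta$ only through scalars. For squared loss and for interpolation, $\tilde\varphi$ is linear, so $\tilde b$ is a penalized least squares estimator.

This explains the ridge equivalence. Linear proximal maps are unchanged by smoothing, so only the relative weight of loss and penalty changes. For the isotropic lasso, smoothing makes soft thresholding strictly increasing, so $\tilde g$ is a differentiable penalty.

**Corollary 1.**

*(a) Let two learners $a=1,2$ satisfy (A1)–(A5) on the same data, with independent weights and possibly different losses, penalties and weight laws. Let $Q,R$ be positive semidefinite $2\times2$ matrices with diagonals $(q_a)$ and $(r_a)$ such that, up to $o(1)$,*
$$Q_{12}=E\langle A_1(z_1),A_2(z_2)\rangle,\qquad R_{12}=E\prod_{a}\varphi_{a,W_a}(\varepsilon+Z_a),$$
*where $(z_a)\sim N(0,R\otimes I_p/n)$ and $(Z_a)\sim N(0,Q)$. Then*
$$\langle\hat b_1-\beta,\hat b_2-\beta\rangle_\Sigma=Q_{12}+o_P(1).$$
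*For differentiable losses, also $\frac1n\sum_i\prod_a w_{a,i}\ell_a'(y_i-x_i^\top\hat b_a)=R_{12}+o_P(1)$.*

*(b) Consider minimum-$g$ interpolators on subsamples of size $k\sim cn$, under all the hypotheses of Theorem 1. For $M_n\to\infty$, GCV is consistent:*
$$\frac{n^{-1}\sum_i(y_i-x_i^\top\bar b_M)^2}{(1-k/n)^2}=E\varepsilon^2+\|\bar b_M-\beta\|_\Sigma^2+o_P(1).$$

### 2.2 Bagged basis pursuit

Now let $x_i\sim N(0,I_p)$ and $\varepsilon_i\sim N(0,1)$. Let $\hat b_I$ minimize $\|b\|_1$ subject to $x_i^\top b=y_i$ for $i\in I$. Let $\bar b^{(k)}$ be its average over all $I$ of size $k$, and put
$$\mathcal R_k=\sup_{\|\beta\|_0\le s,\ \|\beta\|_2\le1}E\|\bar b^{(k)}-\beta\|_2^2 .$$

**Theorem 2.** *Fix $\delta>0$. Uniformly over $n^{1+\delta}\le p\le n^{1/\delta}$, $s\ge1$ and $sn^\delta\le k\le n$,*
$$\mathcal R_k=(2+o(1))\frac{s\log(p/k)}k+n^{o(1)}\,\frac kn\Big(\frac kp\Big)^{\frac{n-k}{n+k}}.$$

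Here $n^{o(1)}$ denotes a positive factor whose logarithm is $o(\log n)$, so the estimate is two-sided.

**Corollary 2.** *Let $p=\lfloor n^\gamma\rfloor$ and $s=\lfloor n^a\rfloor$, with $\gamma>1$ and $0\le a<1$. Let $\mathcal R^*=2s\log(p/s)/n$ be the lasso and minimax benchmark. Then*
$$\frac{\min_{1\le k\le n}\mathcal R_k}{\mathcal R^*}=\begin{cases}\dfrac{\gamma-1}{\gamma+a-2}+o(1),&\gamma+a>2,\\[2mm] n^{(2-\gamma-a)/3+o(1)},&\gamma+a<2.\end{cases}$$
*In the first case put $c_*=(\gamma+a-2)/(\gamma-a)$. Every limiting fraction $k/n\to c\in(0,c_*)$ gives $\mathcal R_k=O(\mathcal R^*)$. Every $c>c_*$ loses a polynomial factor.*

Using $M$ random subsamples adds $O(1/M)$ to the risk, so $M=n$ suffices. For example, if $\gamma>4$, averaging basis pursuit over $n$ random half-samples attains the minimax rate for every $a<1$. This requires no knowledge of the sparsity or the noise level, although each member has risk of order $1/\log n$.

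## 3. Several convex problems on one Gaussian matrix

All claims in Sections 3 and 4 concern convergence in probability, so we may pass to subsequences freely.

Let $X$ be $n\times p$ with i.i.d. $N(0,1/n)$ entries, where $p\le Cn$. For $a$ in a fixed finite set, take deterministic convex functions $f_a$ on $\mathbb R^p$ and $d_a$ on $\mathbb R^n$. Consider
$$\min_h\sup_\psi\ \Lambda_a(h,\psi),\qquad\Lambda_a(h,\psi)=f_a(h)+\langle\psi,Xh\rangle-d_a(\psi).\tag{5}$$
Let $\kappa_a,\nu_a$ converge to positive limits, and put
$$A_a=(\nu_aI+\partial f_a)^{-1},\qquad B_a=(\kappa_aI+\partial d_a)^{-1}.$$
These maps are Lipschitz. Their Jacobians are symmetric, with $0\preceq\nabla A_a\preceq I/\nu_a$ and $0\preceq\nabla B_a\preceq I/\kappa_a$.

Fix positive semidefinite matrices $Q,R$ with positive diagonals. For $(z_a)\sim N(0,R\otimes I_p/n)$ and $(u_a)\sim N(0,Q\otimes I_n/n)$, assume
$$\begin{gathered}E\langle A_a(z_a),A_b(z_b)\rangle\to Q_{ab},\qquad E\langle B_a(u_a),B_b(u_b)\rangle\to R_{ab},\\ \tfrac1nE\operatorname{div}A_a(z_a)=\kappa_a+o(1),\qquad \tfrac1nE\operatorname{div}B_a(u_a)=\nu_a+o(1),\\ \liminf\|EB_a(u_a)\|>0.\end{gathered}\tag{H}$$
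In particular, $p/n\ge\kappa_a\nu_a-o(1)$.

We repeatedly use a consequence of the Gaussian Poincaré inequality. If $Y,Y'$ are $O(1)$-Lipschitz functions of an $N(0,I/n)$ vector and have bounded second moments, then $\langle Y,Y'\rangle=E\langle Y,Y'\rangle+o_P(1)$.

### 3.1 Joint approximate solutions

**Proposition 1.** *Assume (H). Along a subsequence the following holds. For every $\eta>0$, vectors $(z_a),(u_a)$ with the above laws can be coupled with $X$ so that $h_a=A_a(z_a)$ and $\psi_a=B_a(u_a)$ satisfy*
$$\|Xh_a+\kappa_a\psi_a-u_a\|+\|\nu_ah_a-X^\top\psi_a-z_a\|\le\eta\tag{6}$$
*for all $a$, with probability tending to one.*

The proof uses Gaussian conditioning for message passing [11], in a coupling form related to [12], started at stationarity as in [13].

*Proof.* **Step 1: Gaussian arrays.** Define centered Gaussian arrays $z_a^t,u_a^t$ for $t\ge0$ recursively, writing $h_a^t=A_a(z_a^t)$ and $\psi_a^t=B_a(u_a^t)$. The block $z^0$ has covariance $R\otimes I/n$ and is independent of the rest. The other covariances are
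$$Eu_a^t(u_b^s)^\top=\lim_n E\langle h_a^t,h_b^s\rangle\,\frac In,\qquad Ez_a^{t+1}(z_b^{s+1})^\top=\lim_n E\langle\psi_a^t,\psi_b^s\rangle\,\frac In .$$
The limits exist along a diagonal subsequence. By (H) and induction, the equal-time covariances are always given by $Q$ and $R$.

**Step 2: coupling.** We realize the arrays, up to any fixed time, so that with $\psi^{-1}_a=0$,
$$u_a^t=Xh_a^t+\kappa_a\psi_a^{t-1}+o_P(1),\qquad z_a^{t+1}=\nu_ah_a^t-X^\top\psi_a^t+o_P(1).\tag{7}$$

Order the indices $i=(t,a)$ lexicographically. Factor the limiting Gram matrices of the $h_i$ and the $\psi_i$ as $CC^\top$ and $C'C'^\top$ by Cholesky elimination, skipping zero pivots. Set
$$u_a^t=\sum_lC_{il}U_l,\qquad z_a^{t+1}=\sum_lC'_{il}U_l'.$$

We generate $U_l,U_l'$ by processing the blocks in the order $h^0,\psi^0,h^1,\dots$, starting from $z^0$ independent of $X$. At a pivot $h_i$, Gram–Schmidt gives a new unit vector $e_l\in\mathbb R^p$. At a pivot $\psi_i$, it gives $e_l'\in\mathbb R^n$. If Gram–Schmidt degenerates, take any new orthogonal unit vector. Let $\Pi,\Pi'$ project onto the spans of the $e$'s and $e'$'s produced so far, and define
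$$U_l=(I-\Pi')Xe_l+\Pi'\xi,\qquad U_l'=-(I-\Pi)X^\top e_l'+\Pi\xi',$$
with fresh $N(0,I/n)$ vectors $\xi,\xi'$.

Given the past, the block of $X$ orthogonal to all previously queried directions still has i.i.d. Gaussian entries. Hence the $U_l,U_l'$ are independent $N(0,I/n)$ vectors, and the arrays have the required law. Concentration of the Gram matrices gives
$$h_i=\sum_lC_{il}e_l+o_P(1),\qquad\psi_i=\sum_lC'_{il}e_l'+o_P(1).$$

If $e_j'$ precedes $e_l$, then $\langle e_j',Xe_l\rangle=-\langle U_j',e_l\rangle$. Otherwise $\langle U_j',e_l\rangle=o_P(1)$ by independence. Also $\Pi'\xi=o_P(1)$. Therefore
$$Xh_a^t=u_a^t-\sum_je_j'\langle U_j',h_a^t\rangle+o_P(1).$$
By concentration and Gaussian integration by parts, $\langle U_j',h_a^t\rangle=\kappa_aC'_{(t-1,a),j}+o_P(1)$, with coefficient zero when $t=0$. So the sum is $\kappa_a\psi_a^{t-1}+o_P(1)$. This proves the first half of (7), and the second half is symmetric.

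**Step 3: consecutive iterates merge.** Fix $a$ and drop it from the notation. For copies $z,z'$ with correlation $\rho$, put
$$F_A(\rho)=E\langle A(z),A(z')\rangle/E\|A(z)\|^2 .$$
By the Hermite expansion, $F_A$ is a probability generating function. Since $\|\nabla A\|_F^2\le\operatorname{div}A/\nu$, its mean is
$$\frac{R\,E\|\nabla A\|_F^2}{n\,E\|A\|^2}\le\frac{R\kappa}{Q\nu}+o(1).$$
Likewise $F_B$ has mean at most $Q\nu/(R\kappa)+o(1)$. Thus $F=F_B\circ F_A$ is a generating function with mean $\mu\le1+o(1)$. By (H), $F(0)\ge F_B(0)\ge c_0>0$.

For $j\ge1$ and $x\in[0,1]$, induction gives $(1-x)^j\ge1-jx+(j-1)x^2$. Summing against the coefficients of $F$ yields
$$F(\rho)\ge\rho+F(0)(1-\rho)^2-(\mu-1)\rho(1-\rho).$$
The correlation $\rho_t$ of $z^t$ and $z^{t+1}$ satisfies $\rho_0=0$ and $\rho_{t+1}=\lim_nF(\rho_t)$. Hence $\rho_{t+1}\ge\rho_t+c_0(1-\rho_t)^2$, and $\rho_t\to1$.

By (7), the two residuals in (6) at time $t$ are $\kappa(\psi^t-\psi^{t-1})$ and $z^{t+1}-z^t$, up to $o_P(1)$. Their squared norms are $O(1-\rho_t)+o_P(1)$. Take $t$ large. ∎

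### 3.2 Stability without strong convexity

Fix $a$ and drop the index. Put $h^\circ=A(z)$, $\psi^\circ=B(u)$, and
$$s^\circ=z-\nu h^\circ\in\partial f(h^\circ),\qquad v^\circ=u-\kappa\psi^\circ\in\partial d(\psi^\circ).$$
In the following conditions, $t$ ranges over the nonzero rationals in $(-1,1)$.

- **(N1)** $\liminf E\|B(u+tv^\circ)-\psi^\circ\|^2>0$ for every $t$.
- **(N2)** $\liminf E\|B(u+t\kappa\psi^\circ)-(1+t)\psi^\circ\|^2>0$ for every $t$.
- **(N3)** All vectors in $\operatorname{dom}d$ are supported on a set $I$ with $\limsup|I|/p<1$, and $f$ is Lipschitz on bounded sets, uniformly in $n$.

**Proposition 2.** *Assume (H), (N1), and either (N2) or (N3). Given $\epsilon>0$, take $\eta$ small enough in Proposition 1. Then, with probability tending to one, (5) has a saddle point and every minimizer is within $\epsilon$ of $h_a$. Under (N2), every dual optimizer is within $\epsilon$ of $\psi_a$.*

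*Proof.* We show that the near-minimizers form a convex subset of a thin spherical shell. Fix a large constant $K$ and set
$$\Phi(h)=\max_{\|\psi\|\le K}\Lambda(h,\psi),\qquad\Lambda_*=E[f(h^\circ)-d(\psi^\circ)]+\nu Q-\kappa R.$$
Up to $o_P(1)$ we have
$$\|h^\circ\|^2=Q,\quad\|\psi^\circ\|^2=R,\quad\langle z,h^\circ\rangle=\kappa R,\quad\langle u,\psi^\circ\rangle=\nu Q.$$
The value $f(h^\circ)$ also concentrates, because $f(h^\circ)+\frac\nu2\|h^\circ\|^2-\langle z,h^\circ\rangle$ has gradient $-A(z)$ in $z$. The same holds for $d(\psi^\circ)$.

For the pair in Proposition 1, the subgradient inequality for $d$ and (6) give
$$\Phi(h_a)\le f(h_a)+\langle\psi_a,u_a-\kappa\psi_a\rangle-d(\psi_a)+K\eta=\Lambda_*+K\eta+o_P(1).\tag{8}$$

**Step 1: a gap on other spheres.** Let $\theta=1+t$. We claim that for some $\delta=\delta(t)>0$, with probability tending to one,
$$\min_{\|h\|=\theta\sqrt Q}\Phi(h)\ge\Lambda_*+\delta.\tag{9}$$
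We prove this under (N1), and also under the alternative condition
$$\liminf E\|A(z+t\nu h^\circ)-\theta h^\circ\|^2>0.\tag{10}$$

Take $z,u$ independent and put
$$J(h,\psi)=f(h)-\|\psi\|\langle z,h\rangle/\sqrt R+\theta\langle u,\psi\rangle-d(\psi).$$
Gordon's inequality [14, Theorem 3] gives
$$P(\min\max\Lambda<x)\le2P(\min\max J\le x),$$
where $h$ ranges over the sphere and $\psi$ over the $K$-ball. It is stated there for continuous functions on compact sets. To extend it, approximate $f$ and $d$ from below by Lipschitz functions and pass to the monotone limit, first in $d$ and then in $f$.

Suppose $h$ lies on the sphere and $\max_\psi J(h,\psi)\le\Lambda_*+\delta$. Put $D(h)=f(h)-f(h^\circ)-\langle s^\circ,h-h^\circ\rangle\ge0$. Substitution gives, uniformly in $h$,
$$J(h,\psi^\circ)=\Lambda_*+D(h)+\frac\nu{2\theta}\|h-\theta h^\circ\|^2+o_P(1).\tag{11}$$
So $D(h)$ and $\|h-\theta h^\circ\|^2$ are both $O(\delta)+o_P(1)$.

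*Under (N1).* Let $\psi'=B(u+tv^\circ)$ and $\Delta=\psi'-\psi^\circ$. For large $K$, $\psi'$ lies in the $K$-ball with probability tending to one. We use three facts:

- $\theta v^\circ-\kappa\Delta\in\partial d(\psi')$;
- $\langle z,h\rangle=\theta\kappa R+O(\sqrt\delta)+o_P(1)$;
- $\|\psi^\circ\|(\|\psi'\|-\|\psi^\circ\|)\le\langle\psi^\circ,\Delta\rangle+\frac12\|\Delta\|^2$.

Up to an error $O(\sqrt\delta)+o_P(1)$, they give
$$\begin{aligned}J(h,\psi')-J(h,\psi^\circ)&\ge-\theta\kappa\big(\langle\psi^\circ,\Delta\rangle+\tfrac12\|\Delta\|^2\big)+\theta\langle u,\Delta\rangle-\langle\theta v^\circ-\kappa\Delta,\Delta\rangle\\&=\kappa(1-\theta/2)\|\Delta\|^2.\end{aligned}$$
By (N1) and concentration, this is bounded away from zero. Together with (11), it contradicts the choice of $h$ when $\delta$ is small.

*Under (10).* Let $h'=A(s^\circ+\nu h)$, so that $s^\circ+\nu(h-h')\in\partial f(h')$. Adding the subgradient inequalities at $h'$ and $h^\circ$ gives Carlier's inequality $D(h)\ge\nu\|h-h'\|^2$. Since $A$ is Lipschitz,
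$$\|A(z+t\nu h^\circ)-\theta h^\circ\|=O(\sqrt\delta)+o_P(1).$$
This contradicts (10) for small $\delta$, and (9) is proved.

**Step 2: small diameter.** Apply (9) with $t$ and $-t$, where $t>0$, and a common $\delta$. Take $K\eta<\delta/2$. The convex set $\mathcal C=\{\Phi<\Lambda_*+\delta\}$ contains $h_a$ by (8) and misses both spheres, so it lies between them. For $h,h'\in\mathcal C$,
$$\|h-h'\|^2=2\|h\|^2+2\|h'\|^2-4\big\|\tfrac{h+h'}2\big\|^2\le16tQ.$$
Choose $t$ so that this is less than $\epsilon^2$.

**Step 3: removing the truncation.** By Fenchel duality, $\Lambda$ has a saddle point $(\hat h,\hat\psi)$ on the product of the two $K$-balls. Since $\Phi(\hat h)\le\Phi(h_a)$, the point $\hat h$ lies in $\mathcal C$, and so is interior to its ball.

Under (N2), apply Steps 1 and 2 to $-\Lambda$, exchanging $(f,h,z,\nu,Q,X)$ with $(d,\psi,u,\kappa,R,-X^\top)$. Condition (N2) becomes (10). Hence $\hat\psi$ is close to $\psi_a$ and is interior.

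Under (N3), we have $-X^\top\hat\psi\in\partial f(\hat h)$ and $\|\hat h\|\le2\sqrt Q$. The least singular value of $X_I$ is at least $(\sqrt p-\sqrt{|I|})/\sqrt n-o_P(1)$, which is bounded below. So $\|\hat\psi\|$ is bounded independently of $K$, and $\hat\psi$ is interior for large $K$.

By convexity, an interior saddle point is a global one. Every minimizer $h'$ of (5) then satisfies $\Phi(h')\le\Phi(\hat h)$, so it lies in $\mathcal C$. The dual statement is symmetric. ∎

## 4. Proof of Theorem 1 and Corollary 1

**The explicit problem is well defined.** For $w>0$, the function $\varphi_w$ is nondecreasing and vanishes only at $e_0$. For all $w$, $|\varphi_w(e)|\le|e-e_0|/\kappa$.

By Jensen's inequality, the right sides of (4) are at most $q+o(1)$ and $r+o(1)$. Truncate them at $q$ and $r$ and apply Brouwer's theorem to obtain a solution.

Every solution is bounded away from zero. The function $m(e)=E\varphi_W(e+\sqrt qZ)$ is strictly increasing and $\varepsilon$ is nonconstant. Hence, uniformly over the compact parameter set,
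$$\tilde r+o(1)\ge Em(\varepsilon)^2\ge c_1>0.\tag{12}$$
Also $E\langle G,\tilde A(\sqrt{\tilde r}G)\rangle=\sqrt{\tilde r}\kappa+o(1)$, so Cauchy–Schwarz bounds $\tilde q$ below.

By Moreau's theorem [15], proximal maps are exactly the 1-Lipschitz gradients of convex functions. This class is closed under translation of the argument and under averaging. So $\tilde f$ and $\tilde\ell$ exist.

**Reduction to Section 3.** Pass to a subsequence on which all scalar parameters converge. Let $X$ have rows $-x_i^\top\Sigma^{-1/2}/\sqrt n$, and write $h=\Sigma^{1/2}(b-\beta)$. Problem (1) is then (5), with $d$ the convex conjugate of $v\mapsto\frac1n\sum_iw_i\ell(\varepsilon_i+\sqrt nv_i)$. For this $d$,
$$B(u)_i=\varphi_{w_i}(\varepsilon_i+\sqrt nu_i)/\sqrt n .$$

Use indices $1,\dots,M$ for the ensemble members and $0$ for the explicit problem. Let $Q_{aa}$ and $R_{aa}$ be the limits of $q$ and $r$ for $a\ge1$. Let all other entries of $Q$ and $R$ be the limits of $\tilde q$ and $\tilde r$.

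Condition on the noise and the weights. Each quantity involving $B$ in (H), (N1) and (N2), with $\|EB\|$ squared, is an average over $i$ of terms bounded by $C(1+\varepsilon_i^2)$. By (A3), truncation and Chebyshev's inequality, it converges in probability to its population value at the limiting parameters. Along a further subsequence, these countably many convergences hold almost surely.

**Condition (H).** We can write $z_a=z_0+\sqrt{r-\tilde r}\,G_a$ with independent $G_a$, and similarly for $u_a$. Replacing the variances by their limits causes only $o(1)$ errors, because the maps are Lipschitz.

Given $z_0$, the vectors $A(z_a)$ are independent with mean $\tilde A(z_0)$. The same holds for $\varphi_{W_a}$ and $\tilde\varphi$. So (2) and (4) give the inner product conditions. Smoothing commutes with differentiation, which gives the divergence conditions with the same $\kappa,\nu$ for all indices. The last condition in (H) follows from (12).

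**Condition (N1).** Put $e=\varepsilon+\sqrt qZ$ and $\pi=\operatorname{prox}_{\kappa W\ell}(e)$. If (N1) fails, then
$$\varphi_W(e+t(\pi-\varepsilon))=\varphi_W(e)\quad\text{almost surely.}$$
By continuity, for almost every $(\varepsilon,W)$ this holds for all $e$. Taking $W>0$ and $e=e_0$ gives $\varphi_W(e_0+t(e_0-\varepsilon))=0$. Thus $\varepsilon=e_0$ almost surely, contradicting (A1).

**Condition (N2) or (N3).** If (N2) fails, then for some $w>0$ and all $e$,
$$\operatorname{prox}_{\kappa w\ell}(e+t\kappa\varphi_w(e))=\operatorname{prox}_{\kappa w\ell}(e).$$
This says that $(1+t)\partial\ell(x)\subseteq\partial\ell(x)$ for all $x$. So $\ell'=0$ wherever it exists, and $\ell$ is constant on the interior of its domain. Since the minimizer is unique, the domain must be a point. In that case (A4) gives (N3).

Both arguments apply to the limiting $\tilde\ell$ with $W\equiv1$. It has a unique minimizer because $\tilde\varphi$ has exactly one zero. Its domain is not a point because $E\operatorname{prox}_{\kappa W\ell}(e+\sqrt{q-\tilde q}Z)$ is nonconstant in $e$, using $c<1$ in the interpolation case.

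**Conclusion.** Propositions 1 and 2, with $\epsilon\downarrow0$, give $\langle\hat h_a,\hat h_b\rangle\to Q_{ab}$ in probability. Hence for $a,b\ge1$,
$$\langle\hat h_a-\hat h_0,\hat h_b-\hat h_0\rangle=(q-\tilde q)\mathbf 1_{a=b}+o_P(1).\tag{13}$$
This proves the statements for fixed $M$.

For growing $M$, put $h_a'=\hat h_a\mathbf 1\{\|\hat h_a\|\le K\}$ with $K^2>1+\sup_nq$. By exchangeability, (13) and bounded convergence,
$$E\Big\|\frac1M\sum_{a=1}^Mh_a'-h_0'\Big\|^2=\frac{q-\tilde q}M+o(1),$$
uniformly in $M\le\infty$. Uniform integrability shows that the truncation changes the average by $o(1)$ in $L^1$. This proves Theorem 1. ∎

**Proof of Corollary 1.** Part (a) is the same application of Propositions 1 and 2 with two indices. For differentiable losses, the dual optimizer has entries $w_i\ell'(y_i-x_i^\top\hat b)/\sqrt n$.

In part (b), $\kappa\tilde\varphi(e)=ce$. By (6) and Proposition 2, the residual vector of $\tilde b$ is approximated arbitrarily well in mean square by $(1-c)(\varepsilon+\sqrt nu_0)$. Its training error is therefore $(1-c)^2(E\varepsilon^2+\tilde q)+o_P(1)$. Since $\|X\|_{\rm op}=O_P(1)$, Theorem 1 transfers this to $\bar b_M$. ∎

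## 5. Proof of Theorem 2 and Corollary 2

Pass to a subsequence with $k/n\to c\in[0,1]$. Put $L=\sqrt{2\log(p/k)}\asymp\sqrt{\log n}$. Let $S$ be a set of size $s$ containing the support of $\beta$.

Write *w.o.p.* for "with probability $1-n^{-\omega(1)}$, uniformly in $\beta$". A statement containing $o(1)$ holds w.o.p. if it does so for every fixed tolerance.

### 5.1 One subsample

Here $X$ is a $k\times p$ standard Gaussian matrix with columns $X_j$, and $y=X\beta+\varepsilon$. By linear programming duality,
$$N(y):=\min_{Xb=y}\|b\|_1=\max_{\|X^\top u\|_\infty\le1}\langle u,y\rangle.$$
The optimizers $\hat b$ and $u=\nabla N(y)$ are almost surely unique. Put $h=\hat b-\beta$.

We have $\|h\|_1\le2\|\beta\|_1+\sqrt p\|X^+\varepsilon\|$, and $\|X^+\varepsilon\|^2$ is distributed as $\chi^2_k/\chi^2_{p-k+1}$. So $E\|h\|_1^4\le n^{O(1)}$. By Cauchy–Schwarz, complements of w.o.p. events contribute $n^{-\omega(1)}$ to every expectation below.

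**Lemma 1.** *W.o.p.,*
$$\|h\|_2=O(1),\qquad\|h_{S^c}\|_1=(1+o(1))\frac{\sqrt k}L,\qquad\Big\|Lu-\frac\varepsilon{\|\varepsilon\|}\Big\|=o(1).$$

*Proof.* For a fixed unit vector $v$ and $\eta\in(0,1)$, there is $\eta'>0$ with
$$P\big(\|X^\top v\|_\infty\le(1-\eta)L\big)\le\exp\big(-pP(|Z|>(1-\eta)L)\big)\le e^{-kn^{\eta'}}.$$
Take a union bound over a $1/k$-net of size at most $(3k)^k$, and use $\max_j\|X_j\|\le2\sqrt k$ w.o.p. It follows that w.o.p. every dual feasible vector has norm at most $(1+o(1))/L$. In particular $N(\varepsilon)\le(1+o(1))\sqrt k/L$.

Next,
$$\|h\|_1-2\sqrt s\|h\|_2\le\|\hat b\|_1-\|\beta\|_1\le\langle u,\varepsilon\rangle\le N(\varepsilon).\tag{14}$$
By [16, Theorem 1], with probability $1-Ce^{-k/C}$, every $v\in\mathbb R^p$ satisfies
$$\|Xv\|/\sqrt k\ge\|v\|_2/4-9\sqrt{(\log p)/k}\,\|v\|_1.$$
Apply this to $h$, using $Xh=\varepsilon$, (14) and $s\log p=o(k)$. We get $\|h\|_2=O(1)$, and hence $\|h_S\|_1\le\sqrt s\|h\|_2=o(\sqrt k/L)$.

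The vector $Y=X^\top\varepsilon/\|\varepsilon\|$ is standard Gaussian, and
$$\|\varepsilon\|=\langle Y,h\rangle\le(1+\eta)L\|h\|_1+\big\|(|Y|-(1+\eta)L)_+\big\|_2\,\|h\|_2.$$
The thresholded norm is 1-Lipschitz in $Y$, with second moment $O(pe^{-(1+\eta)^2L^2/2})=o(k)$. So it is $o(\sqrt k)$ w.o.p., and $\|h\|_1\ge(1-o(1))\sqrt k/L$.

All terms in (14) are therefore $(1+o(1))\sqrt k/L$. Together with $\|u\|\le(1+o(1))/L$, this gives the last two claims. ∎

**Lemma 2.** *W.o.p., $\|h\|_\infty\le L\log n/\sqrt k$. Uniformly in $j$, $Eh_j^2\le(1+o(1))L^2/k$. If $\beta_j=2L/\sqrt k$, then $Eh_j\le-(1-o(1))L/\sqrt k$.*

*Proof.* Let $N_{-j}$ be the norm $N$ with column $j$ removed. Then $h_j$ minimizes the convex function $t\mapsto|\beta_j+t|+F(t)$, where
$$F(t)=N_{-j}(X_{-j}\beta_{-j}+\xi_t),\qquad\xi_t=\varepsilon-tX_j.$$
For fixed $t$, almost surely $F'(t)=-\langle X_j,u_t\rangle$, where $u_t$ is the dual optimizer of this reduced problem.

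The vector $\zeta=X_j+t\varepsilon$ is independent of $(\xi_t,X_{-j})$, and $X_j=(\zeta-t\xi_t)/(1+t^2)$. Thus
$$F'(t)=\frac{t\langle\xi_t,u_t\rangle-\langle\zeta,u_t\rangle}{1+t^2}.$$
Take $t=\tau L/\sqrt k$ with $|\tau|\le\log n$. Lemma 1 applies to the reduced problem after rescaling by $\sqrt{1+t^2}$. It gives, w.o.p.,
$$F'(t)=(1+o(1))\tau+(1+o(1))Z/L,\qquad Z\sim N(0,1).$$

The slopes of $|\beta_j+t|$ lie in $[-1,1]$. So $\tau=\pm\log n$ and a union bound over $j$ give the first claim.

Taking $\tau=\pm(1+\eta)$ gives $P(|h_j|>(1+\eta)L/\sqrt k)\le n^{-\eta'}$ for some $\eta'>0$. With the first claim, this proves the second.

Finally, let $\beta_j=2L/\sqrt k$ and $\tau=-1+\eta$. The total slope is $1+F'(t)$, which is positive with probability at least $1-n^{-\eta'}$. On that event $h_j\le-(1-\eta)L/\sqrt k$. With the first claim, this proves the third. ∎

For $j\notin S$, the same convex function at $t=0$ shows that
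$$h_j\ne0\quad\Longrightarrow\quad\operatorname{sign}(h_j)\langle X_j,u^{(j)}\rangle\ge1,\tag{15}$$
where $u^{(j)}$ is the dual optimizer without column $j$. The pair $(u^{(j)},\varepsilon)$ is independent of $X_j$. By Lemma 1, $\langle X_j,Lu^{(j)}\rangle-Y_j$ is conditionally Gaussian with variance $o(1)$ w.o.p., so it is $o(L)$ w.o.p. Hence, w.o.p.,
$$\operatorname{sign}(h_j)Y_j\ge(1-o(1))L\quad\text{for all }j\notin S\text{ with }h_j\ne0.\tag{16}$$

### 5.2 The ensemble

Write $h_I=\hat b_I-\beta$ and $\bar h=\bar b^{(k)}-\beta$. From now on $X$ and $\varepsilon$ refer to the full sample.

**On the support.** By Jensen's inequality, $(Eh_{I,j})^2\le E\bar h_j^2\le Eh_{I,j}^2$. Lemma 2 gives
$$E\|\bar h_S\|^2\le(1+o(1))sL^2/k,$$
with asymptotic equality when $\beta_j=2L/\sqrt k$ on $S$. This signal has norm $o(1)$, so it is admissible. We obtain the first term of the theorem.

It remains to show, uniformly in $\beta$, that
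$$V:=E\|\bar h_{S^c}\|^2=n^{o(1)}\frac kn\Big(\frac kp\Big)^{\frac{1-c}{1+c}}.\tag{17}$$

**Upper bound.** For $|I\cap J|=m$, let $\zeta_m=E\langle(h_I)_{S^c},(h_J)_{S^c}\rangle$. Flipping the sign of a column shows that $E(h_I)_{S^c}=0$. Hoeffding's decomposition [17] then gives $\zeta_m=\sum_{d\ge1}\binom mdv_d$ with $v_d\ge0$. So $\zeta_0=0$ and $\zeta_m/m$ is nondecreasing.

Fix $\eta>0$, and put $\rho=\min(c+\eta,1)$ and $m_0=\lceil\rho k\rceil$. Take $|I\cap J|=m_0$ and $j\notin S$. Pad the two dual vectors $u_I^{(j)},u_J^{(j)}$ with zeros. By Lemma 1 they align with $\varepsilon_I$ and $\varepsilon_J$, so w.o.p.
$$\|u_I^{(j)}\pm u_J^{(j)}\|^2\le(2+2\rho+o(1))/L^2.$$
If both $h_{I,j}$ and $h_{J,j}$ are nonzero, (15) forces $|\langle X_j,u_I^{(j)}\pm u_J^{(j)}\rangle|\ge2$ for one choice of sign. By independence of $X_j$, this has probability at most
$$4e^{-L^2/(1+\rho+o(1))}=n^{o(1)}(k/p)^{2/(1+\rho)}.$$
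Summing over $j$ and using the sup-norm bound of Lemma 2,
$$\zeta_{m_0}\le n^{o(1)}(k/p)^{(1-\rho)/(1+\rho)}.$$

For independent uniform $I,J$, the overlap $|I\cap J|$ is hypergeometric with mean $k^2/n$, and is at most $m_0$ w.o.p. Therefore
$$V=E\zeta_{|I\cap J|}\le\frac{k^2}{nm_0}\zeta_{m_0}+n^{-\omega(1)}.$$
Letting $\eta\downarrow0$ gives the upper bound in (17).

**Lower bound.** For $j\notin S$ and a threshold $t\ge0$, define
$$Z_j=\langle X_j,\varepsilon\rangle/\|\varepsilon\|,\qquad T_j=\operatorname{sign}(Z_j)\mathbf 1\{|Z_j|>t\},$$
and set $T_j=0$ on $S$. Then $E\|T\|^2\le2pe^{-t^2/2}$. Since $T$ is symmetric in the observations, $E\langle\bar h,T\rangle=E\langle h_I,T\rangle$ for any fixed $I$.

Let $Y_j$ be as in Section 5.1 for this subsample. Put $\alpha=\|\varepsilon_I\|/\|\varepsilon\|$, which is $(1+o(1))\sqrt{k/n}$ w.o.p. Then $Z_j=\alpha Y_j+\sqrt{1-\alpha^2}Z_j'$, with $Z_j'$ standard normal and independent of $(X_I,\varepsilon)$. So $E[T_j\mid X_I,\varepsilon]=\chi(Y_j)$, where $\chi$ is odd and nondecreasing, and for $x\ge0$,
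$$\chi(x)=P\big(t-\alpha x<\sqrt{1-\alpha^2}\,Z\le t+\alpha x\ \big|\ \alpha\big).$$

By Lemma 1 and (16), w.o.p.
$$\sum_{j\notin S}h_{I,j}\chi(Y_j)\ge(1-o(1))\frac{\sqrt k}L\,\chi\big((1-o(1))L\big).$$
Let $\chi_*\ge n^{-O(1)}$ be a deterministic w.o.p. lower bound for the last factor. Cauchy–Schwarz gives
$$V\ge\frac{(E\langle\bar h,T\rangle)^2}{E\|T\|^2}\ge n^{-o(1)}\,\frac kp\,e^{t^2/2}\chi_*^2.$$
We choose $t$ according to $c$.

- If $c=0$, take $t=0$. Then $\chi_*\gtrsim\sqrt{k/n}$, so $V\ge n^{-o(1)}k^2/(np)$.
- If $0<c<1$, take $t=2\sqrt cL/(1+c)$. Then $\chi_*^2=n^{o(1)}e^{-(t-\sqrt cL)^2/(1-c)}$, and
$$e^{t^2/2}\chi_*^2=n^{o(1)}e^{cL^2/(1+c)}=n^{o(1)}(p/k)^{2c/(1+c)}.$$
- If $c=1$, take $t=(1-\eta)L$. Then $\chi_*\to1$, and we let $\eta\downarrow0$.

Each case gives the lower bound in (17). This proves Theorem 2. ∎

Using $M$ independent subsamples in place of the full average adds at most $E\|h_I\|^2/M$ to the risk. By Lemma 1 this is $O(1/M)$.

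### 5.3 Proof of Corollary 2

Choose $0<\delta<\min\{\gamma-1,\,1/\gamma,\,(1-a)/2\}$. We first show that $\mathcal R_k\gtrsim n^{-\delta}$ whenever $k<sn^\delta$. This exceeds both claimed minima, so such $k$ can be ignored.

If $n^\delta\le k<sn^\delta$, apply Theorem 2 with sparsity $\lfloor kn^{-\delta}\rfloor\le s$.

If $k<n^\delta$, take $\beta=te_1$ with $t=1/(2\sqrt k)$. For one subsample, the likelihood ratio against $\beta=0$ has second moment $(1-2t^2)^{-k/2}\le\sqrt2$. By symmetry of the coordinates,
$$E_0\hat b_1^2\le\frac{E_0\|\hat b\|_1^2}p\le E\|X_I^+\varepsilon_I\|^2=\frac k{p-k-1}.$$
Cauchy–Schwarz gives $E_\beta\hat b_1=O(\sqrt{k/p})=o(t)$. The ensemble has the same mean as one member, so its squared bias is at least $1/(16k)$ for large $n$.

Now let $k\ge sn^\delta$, so that Theorem 2 applies.

*Case $\gamma+a>2$.* If $k/n\to c>0$, the two terms of Theorem 2, divided by $\mathcal R^*$, are
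$$\frac{\gamma-1}{c(\gamma-a)}+o(1)\qquad\text{and}\qquad n^{\,1-a-(\gamma-1)\frac{1-c}{1+c}+o(1)}.$$
The exponent is negative for $c<c_*$ and positive for $c>c_*$. If $k/n\to0$, the first ratio diverges. The minimum ratio therefore tends to
$$\frac{\gamma-1}{c_*(\gamma-a)}=\frac{\gamma-1}{\gamma+a-2}.$$

*Case $\gamma+a<2$.* Theorem 2 gives
$$\mathcal R_k\ge n^{-o(1)}\Big(\frac sk+\frac{k^2}{np}\Big)\ge n^{-o(1)}\Big(\frac{s^2}{np}\Big)^{1/3}.$$
This is attained, up to a factor $n^{o(1)}$, at $k=\lfloor(snp)^{1/3}\rfloor$, which satisfies $sn^\delta\le k=o(n)$. Dividing by $\mathcal R^*$ completes the proof. ∎
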